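\documentclass[a4paper,11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}

\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cV{\mathcal{V}}
\def\bA{\mathbb{A}}
\def\bL{\mathbb{L}}
\def\bM{\mathbb{M}}
\def\bN{\mathbb{N}}
\def\Set{\mathbf{Set}}
\def\cSet{\mathbf{cSet}}
\def\lecSet{\mathbf{lecSet}}
\def\IPos{\mathbf{IPos}}
\def\IP{\mathsf{IP}}
\def\ev{\mathsf{ev}}
\def\Nv{\mathsf{N}}
\def\cell{\mathsf{E}}
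\newcommand*\tro[1]{\mathbf{TrO}({#1})}

\begin{document}
\title{Track objects beyond precube categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe track objects as cospans of interval posets over every directed category whose for- and backmorphisms are monic. This extends a theorem of Struth and Ziemia\'nski from sieves of precube-like categories to arbitrary full subcategories and to cubes with degeneracies, connections, reversals, diagonals or transverse maps. We classify the symmetric cube categories for which subsumptions are, as in their theorem, morphisms between the underlying sets of events. We also show that, in the presence of projections, words over such a category are isomorphism classes of interval posets with interfaces exactly when the diagonal is absent.
\end{abstract}

\noindent\textbf{MSC 2020:} Primary 68Q85, 18B20; Secondary 18N10, 06A07.\\
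\noindent\textbf{Keywords:} Presheaf automaton, track object, interval order, cubical site, subsumption.

\section{Introduction}

A higher-dimensional automaton (HDA) represents a concurrent system by a complex of cubes whose coordinates are simultaneously running events. The shapes of its executions are called track objects, and they correspond to interval pomsets with interfaces~\cite{FJSZ}. Pomset semantics have also been given for symmetric HDA~\cite{Zouari} and for HDA with missing faces~\cite{BDFZ,Kleene}.

Struth and Ziemia\'nski defined automata and track objects over an arbitrary directed category $\cC$~\cite{SZ1}. They then proved that the bicategory $\tro\cV$ of track objects over a sieve $\cV$ in the category $\lecSet$ is biequivalent to a bicategory of cospans of interval $\cV$-posets~\cite[Theorem~8.5]{SZ2}. This is the most general result of its kind that we know of. It restricts the base category in two ways: all morphisms are composites of face inclusions and permutations, and all faces of an object are again objects. It therefore applies neither to the usual cubical sites~\cite{BM,GM}, nor to transverse sets~\cite{Gaucher}, nor to HDA with interfaces~\cite{Kleene}.

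The aim of this article is to remove both restrictions and to determine how far the description extends. We introduce cubical structures on directed categories, which assign a set of events to each object. Our main result is a biequivalence between $\tro\cC$ and the bicategory of interval $\cC$-posets with interfaces, for every cubical structure on $\cC$ (Theorem~\ref{t:main}). A cubical structure exists if and only if all for- and backmorphisms are monic (Proposition~\ref{p:monic}), and the statement for all directed categories is false (Proposition~\ref{p:nonmonic}). The structure that exists in this generality has very large sets of events, and for it the theorem amounts to a normal form. The categories mentioned above have structures whose events are the coordinates of the cubes, and for them we obtain finite posets.

In our description a subsumption $Q\to P$ is a map between spaces of states; in the finite examples the states are the down-sets of $Q$ and $P$. In~\cite{SZ2} it is something simpler, namely a morphism of the base category between the underlying sets of $Q$ and $P$. We classify the unlabelled symmetric cube categories for which this stronger form holds (Theorem~\ref{t:classification}). Although arbitrary Boolean functions are admitted as morphisms, all solutions consist of affine maps over $\mathbb F_2$. They form one family indexed by the submonoids of $(\bN,+)$, together with six further categories. The category of c-sets of~\cite{SZ2} corresponds to the trivial submonoid.

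Several ingredients come from earlier work. The gluing of posets is that of~\cite{FJSZ,SZ2}, and we follow~\cite{SZ2} in comparing posets with presheaves through a fully faithful functor that preserves gluing. Our zigzags of maximal antichains are the sparse step decompositions of~\cite{FZ}. The passage from posets to down-sets is Birkhoff duality; the resulting cube complexes are used, for instance, in~\cite{AOS,Krishnan}. Our cancellation axiom (C2) extends the thickness condition of Gaucher~\cite{Gaucher}.

Section~\ref{s:prelim} fixes terminology and Section~\ref{s:cubical} introduces cubical structures. Section~\ref{s:posets} contains the main theorem and two counterexamples that delimit it. In Section~\ref{s:subsumptions} we express subsumptions in terms of events, and we extend \cite[Theorem~8.5]{SZ2} to all full subcategories of $\lecSet$. The classification occupies Section~\ref{s:classification}. In Section~\ref{s:words} we study when words are isomorphism classes of posets, and in Section~\ref{s:variants} we work out the results for several kinds of automata.

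\section{Preliminaries}
\label{s:prelim}

Our terminology follows~\cite{SZ2} for directed categories and~\cite{JY} for bicategories. Base categories are assumed to be small, if necessary with respect to a larger universe.

\paragraph{Directed categories.}
A \emph{d-category} is a category $\cC$ with two wide subcategories, whose arrows are called \emph{formorphisms} ($\xrightarrow{+}$) and \emph{backmorphisms} ($\xrightarrow{-}$). An isomorphism is required to be a formorphism precisely when its inverse is a backmorphism. The presheaf represented by $U$ is denoted by $U^\wedge$. Full subcategories of $\cC$ inherit a d-structure, and so does the category of elements $\cell L$ of a presheaf $L$ on $\cC$.

\paragraph{Track objects and words.}
Cospans of presheaves $S^\wedge\to X\gets T^\wedge$ form a bicategory with objects those of $\cC$ and with horizontal composition $*$ given by pushouts. The Yoneda image of a diagram $S\xrightarrow{+}U\xleftarrow{-}T$ is an \emph{elementary track object}. Cospans isomorphic to finite composites of these are \emph{track objects}. With all morphisms of cospans between them they form the bicategory $\tro\cC$. Two track objects define the same \emph{word} if each admits a morphism to the other.

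\paragraph{Boolean cubes.}
For a finite set $U$ we identify $2^U$ with the power set of $U$ and with $\mathbb F_2^U$, so that $+$ is symmetric difference. A \emph{coface} $2^V\to 2^U$ copies coordinates along an injection $V\to U$ and gives each remaining coordinate a constant value. In particular, permutations are cofaces. A \emph{face} is the image of a coface, and restriction to a face means precomposition with a coface. Faces of dimension one and two are \emph{edges} and \emph{squares}. Edges are oriented by inclusion.

Finite sets and cofaces form the d-category $\cSet$. A coface is a formorphism if all its constants are $0$, and a backmorphism if they are all $1$. Objects of $\lecSet$ carry in addition a labelling by an alphabet $\Sigma$ and an irreflexive \emph{event relation}. The injections underlying its morphisms must preserve labels, and preserve and reflect the event relation.

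\paragraph{Interval posets.}
We call a poset $P$ \emph{interval} if it has finitely many maximal antichains and these can be listed as $A_1,\dots,A_n$ so that, for $i<j$, no element of $A_j$ lies below an element of $A_i$. The set $P$ may be infinite. We write $\beta(p)$ and $\eta(p)$ for the first and last $i$ with $p\in A_i$. The following facts are classical~\cite{Fishburn}.

\begin{lemma}
\label{l:interval}
In an interval poset, $p\in A_i$ if and only if $\beta(p)\le i\le\eta(p)$, and
\begin{equation}
\label{e:order}
p<q\iff\eta(p)<\beta(q).
\end{equation}
Conversely, suppose that $P=A_1\cup\dots\cup A_n$, that each element belongs to consecutive sets $A_i$, and that neither of $A_i$ and $A_{i+1}$ contains the other. Then \eqref{e:order} defines an interval poset whose list of maximal antichains is $A_1,\dots,A_n$.
\end{lemma}
\begin{proof}
If $p\in A_i\cap A_k$ and $i<j<k$, then $p$ is neither above nor below an element of $A_j$, so $p\in A_j$ by maximality. Distinct elements are incomparable exactly when they share a maximal antichain, which gives \eqref{e:order}. For the converse, each $A_i$ is an antichain, and a nonempty antichain $B$ is contained in $A_i$ for $i=\max\beta(B)$. An inclusion $A_i\subseteq A_j$ with $i\ne j$ would put $A_i$ inside one of its neighbours.
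\end{proof}

\section{Cubical structures}
\label{s:cubical}

In this section we specify what it means for the objects of a d-category to have events, and we determine when this is possible.

Let $I$ be a set with at least two elements and with distinguished points $0,1\in I$, which are allowed to coincide. For an injection $e\colon X\to Y$ and $\alpha\in\{0,1\}$, let $e^\alpha\colon I^X\to I^Y$ copy coordinates along $e$ and set the others to $\alpha$. This function is injective and determines $e$.

\begin{definition}
\label{d:cubical}
A \emph{cubical structure} on a d-category $\cC$ consists of such a triple $(I,0,1)$, a set $\ev(U)$ of \emph{events} for each object $U$, and a faithful functor $\cC\to\Set$ that sends $U$ to $I^U:=I^{\ev(U)}$. We identify morphisms with the corresponding functions and require the following.
\begin{itemize}
\item[(C1)] Each formorphism has the form $e^0$ and each backmorphism has the form $e^1$.
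\item[(C2)] If $d\colon V\to U$ is a for- or backmorphism and $h\colon I^W\to I^V$ is a function with $dh\in\cC(W,U)$, then $h\in\cC(W,V)$.
\end{itemize}
The structure is \emph{Boolean} if $I=\{0,1\}$ with $0\ne1$ and all sets of events are finite.
\end{definition}

By (C2), a for- or backmorphism that is bijective on events is invertible. No condition is placed on the form of the other morphisms.

\begin{example}
\label{x:examples}
The following d-categories have Boolean cubical structures.
\begin{enumerate}
\item The category $\lecSet$. If $d$ and $dh$ are cofaces, so is $h$, and $h$ respects labels and event relations if $d$ and $dh$ do. The same argument applies to the category of conclists with interfaces~\cite{BDFZ,Kleene}, where marked events are forbidden to take the constant value $0$ or $1$.
\item The categories of functions between the cubes $2^n$ that are generated by the usual face maps and projections, together with any selection of permutations, connections $\wedge$ and $\vee$, reversals $\neg$ and diagonals~\cite{BM,GM}. Lower cofaces are formorphisms and upper cofaces are backmorphisms. They have retractions, which gives (C2).
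\item The thick categories of cubes of~\cite{Gaucher}, with the same d-structure. Their morphisms send edges to edges. Every such function factors uniquely as an endomap of a cube followed by a face map, and thickness requires the endomap of a morphism to be a morphism. Since $h$ and $dh$ have the same endomap when $d$ is a face map, (C2) follows.
\end{enumerate}
A cubical structure on $\cC$ restricts to every full subcategory. It also lifts to $\cell L$ for every presheaf $L$: if $d\colon(V,y)\to(U,x)$ and $dh\colon(W,z)\to(U,x)$ are morphisms, then $L[h](y)=L[dh](x)=z$. All the examples can thus be labelled by an arbitrary presheaf.
\end{example}

\begin{proposition}
\label{p:monic}
A d-category admits a cubical structure if and only if all its for- and backmorphisms are monic.
\end{proposition}
\begin{proof}
The condition is necessary because the functions $e^\alpha$ are injective and faithful functors reflect monomorphisms.

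Conversely, let $\ev(U)$ be the set of all morphisms with codomain $U$. Let $I=\{\mathsf{false},\mathsf{true}\}$, with both distinguished points equal to $\mathsf{false}$. Then $I^U$ is the power set of $\ev(U)$, and we let a morphism $f$ act by $f_*(X)=\{fx\mid x\in X\}$. This functor is faithful since $f_*\{\id\}=\{f\}$. If $d$ is monic, then $d_*$ is the direct image along an injection, which proves (C1). Suppose that $d_*h=g_*$ for a function $h$ and a morphism $g$. Then $h(\{\id\})=\{f\}$ for some $f$ with $df=g$. Hence $d_*h=d_*f_*$ and $h=f_*$, which proves (C2).
\end{proof}

\section{Interval $\cC$-posets}
\label{s:posets}

We fix a d-category $\cC$ with a cubical structure. We first attach a space of states to each interval poset. Then we equip its cubes with charts from $\cC$, and we show that the resulting cospans are the track objects.

\begin{definition}
The \emph{state space} of an interval poset $P$ is
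\[
K(P)=\{x\in I^P\mid p<q\implies x(p)=1\text{ or }x(q)=0\}.
\]
Its \emph{maximal cubes} are the sets
\[
K_i=\{x\in I^P\mid x(p)=1\text{ if }\eta(p)<i,\text{ and }x(p)=0\text{ if }\beta(p)>i\},\qquad 1\le i\le n.
\]
\end{definition}

\begin{lemma}
\label{l:states}
Let $P$ be an interval poset.
\begin{enumerate}
\item A set $X\subseteq I^P$ lies in a maximal cube if and only if, for all $p<q$, the coordinate $p$ is identically $1$ on $X$ or the coordinate $q$ is identically $0$ on $X$. In particular, $K(P)=\bigcup_iK_i$.
\item If $i\le j\le k$, then $K_i\cap K_k\subseteq K_j$.
\item Restriction gives bijections $K_i\cong I^{A_i}$ and $K_i\cap K_{i+1}\cong I^{A_i\cap A_{i+1}}$. The inclusions of $K_i\cap K_{i+1}$ into $K_i$ and $K_{i+1}$ correspond to extension by $1$ and by $0$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p<q$, then every $i$ satisfies $\eta(p)<i$ or $i<\beta(q)$, so the condition in (1) is necessary. Suppose it holds. Let $i$ be the largest value $\beta(q)$ among the coordinates $q$ that are not identically $0$ on $X$, or $i=1$ if there are none. Every $p$ with $\eta(p)<i$ lies below such a $q$ and is therefore identically $1$. Thus $X\subseteq K_i$. Items (2) and (3) are read off from the definition.
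\end{proof}

\begin{definition}
An \emph{interval $\cC$-poset} is an interval poset $P$ together with a zigzag
\[
Z(P)=\big(U_1\xleftarrow{-}V_1\xrightarrow{+}U_2\xleftarrow{-}\cdots\xleftarrow{-}V_{n-1}\xrightarrow{+}U_n\big)
\]
in $\cC$ and bijections $\ev(U_i)\cong A_i$ and $\ev(V_i)\cong A_i\cap A_{i+1}$ that turn the injections underlying the arrows into inclusions.
\end{definition}

By (C1) and Lemma~\ref{l:states}(3) we obtain bijective \emph{charts} $u_i\colon I^{U_i}\to K_i$ and $v_i\colon I^{V_i}\to K_i\cap K_{i+1}$ that commute with the arrows of $Z(P)$.

\begin{definition}
A \emph{$W$-cell} of $P$ is a function $I^W\to K(P)$ of the form $u_if$ with $f\in\cC(W,U_i)$. Cells form a presheaf $\Nv P$ under precomposition. A \emph{map} $Q\to P$ of interval $\cC$-posets is a function $\varphi\colon K(Q)\to K(P)$ that takes each maximal cube into a maximal cube by a morphism of $\cC$, that is, $\varphi u_j$ is a cell for each chart $u_j$ of $Q$.
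\end{definition}

Maps send cells to cells. They therefore form a category $\cC\IPos$, and $\Nv$ is a functor from this category to presheaves on $\cC$. We regard an object $U$ as the discrete poset $\ev(U)$ with a one-term zigzag, so that $\Nv U=U^\wedge$.

\begin{proposition}
\label{p:nerve}
The charts exhibit $\Nv P$ as the colimit of $Z(P)^\wedge$, and the functor $\Nv$ is fully faithful.
\end{proposition}
\begin{proof}
The function $\colim\cC(W,Z(P))\to\Nv P[W]$ is surjective by definition. Suppose that $u_if=u_kg=c$ with $i\le k$. If $i=k$, then $f=g$. Otherwise the image of $c$ lies in $K_i\cap K_{i+1}$ by Lemma~\ref{l:states}(2). The composite of the function $v_i^{-1}c$ with the backmorphism $V_i\to U_i$ is $f$, so $v_i^{-1}c\in\cC(W,V_i)$ by (C2). Hence $u_{i+1}^{-1}c$ is a morphism that represents the same element of the colimit as $f$. Induction on $k-i$ proves injectivity.

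By Lemma~\ref{l:states}(1) and (2), functions on the maximal cubes of $Q$ that agree on consecutive intersections combine to a unique function on $K(Q)$. Maps $Q\to P$ thus correspond to compatible families of cells of $P$ indexed by $Z(Q)$. By the first claim and the Yoneda lemma, so do morphisms $\Nv Q\to\Nv P$.
\end{proof}

\begin{definition}
An \emph{interval $\cC$-iposet} from $S$ to $T$ is an interval $\cC$-poset $P$ with \emph{interfaces} $s\colon S\xrightarrow{+}U_1$ and $t\colon T\xrightarrow{-}U_n$. We view it as the cospan $S\to P\gets T$ in $\cC\IPos$ with legs $u_1s$ and $u_nt$. A \emph{subsumption} is a morphism of such cospans.
\end{definition}

Next we construct the \emph{gluing} of an iposet $(P,s,t)$ from $S$ to $T$ and an iposet $(P',s',t')$ from $T$ to $T'$. Its set of events is $P*P'=P\sqcup_{\ev(T)}P'$, and its order is
\[
{<_P}\;\cup\;{<_{P'}}\;\cup\;(P\setminus P')\times(P'\setminus P).
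\]
Each event belongs to consecutive members of the list $A_1,\dots,A_n,A'_1,\dots,A'_m$, and \eqref{e:order} applied to this list gives the same order. Moreover, $A_n\cap A'_1=\ev(T)$. We join the two zigzags by $U_n\xleftarrow{t}T\xrightarrow{s'}U'_1$ and distinguish three cases.
\begin{itemize}
\item If neither $t$ nor $s'$ is bijective on events, Lemma~\ref{l:interval} shows that we have an interval $\cC$-iposet with interfaces $s$ and $t'$.
\item If $s'$ is bijective on events, it is invertible and its inverse is a backmorphism. Let $g$ be the next backmorphism, which is $V'_1\to U'_1$ if $m>1$ and $t'$ if $m=1$. We delete $T$ and $U'_1$ from the zigzag and replace $g$ by $t(s')^{-1}g$. Deleting $A'_1\subseteq A_n$ from the list does not change the order. If $m>1$, then $A_n\cap A'_2=A'_1\cap A'_2$ is a proper subset of both $A_n$ and $A'_2$. Lemma~\ref{l:interval} therefore applies to the shortened list.
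\item If only $t$ is bijective on events, we delete $U_n$ and $T$ in the same way.
\end{itemize}

\begin{lemma}
\label{l:gluing}
The gluing $P*P'$ is a pushout of $P\gets T\to P'$ in $\cC\IPos$, and $\Nv$ preserves this pushout. The structural maps from $K(P)$ and $K(P')$ are extension by $0$ and by $1$, respectively.
\end{lemma}
\begin{proof}
Contracting an isomorphism in a zigzag does not change its colimit. By Proposition~\ref{p:nerve}, $\Nv(P*P')$ is thus the pushout of $\Nv P\gets T^\wedge\to\Nv P'$. Fully faithful functors reflect pushouts. The last claim follows by comparing the charts.
\end{proof}

Interval $\cC$-iposets are therefore closed under composition of cospans. With subsumptions as 2-cells they form a bicategory $\IP(\cC)$ that has the same objects as $\cC$. Its associators and unitors come from the universal property of pushouts.

\begin{theorem}
\label{t:main}
For every d-category $\cC$ with a cubical structure, $\Nv$ induces a biequivalence
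\[
\IP(\cC)\xrightarrow{\ \simeq\ }\tro\cC
\]
that is the identity on objects. In particular, track objects are cospans of interval posets over every d-category whose for- and backmorphisms are monic.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:gluing}, $\Nv$ induces a pseudofunctor from $\IP(\cC)$ to cospans of presheaves. It is locally fully faithful by Proposition~\ref{p:nerve}. By the same proposition, the image of an iposet from $S$ to $T$ is the composite of the elementary track objects $V_{i-1}^\wedge\to U_i^\wedge\gets V_i^\wedge$, where $V_0=S$ and $V_n=T$. Conversely, each elementary track object is the image of a discrete iposet, so each track object is isomorphic to the image of a gluing of discrete iposets. The last claim follows from Proposition~\ref{p:monic}.
\end{proof}

The hypothesis on monomorphisms cannot be omitted, even if we allow a change of base category.

\begin{proposition}
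\label{p:nonmonic}
Let $\cF$ be the category of finite sets, with every function both a for- and a backmorphism. Then $\tro\cF$ is not biequivalent to $\IP(\cC)$ for any d-category $\cC$ with a cubical structure.
\end{proposition}
\begin{proof}
The structural maps in Lemma~\ref{l:gluing} are injective, so a subsumption $\varphi$ can be recovered from $\varphi*\id$. Horizontal composition with a fixed 1-cell of $\IP(\cC)$ is thus faithful, and this property is invariant under biequivalence.

Write $\mathbf k$ for a set with $k$ elements, and consider the elementary track objects over $\cF$ given by
\[
\Gamma=(\emptyset\to\mathbf 3\hookleftarrow\mathbf 2),\qquad
\Delta=(\emptyset\to\mathbf 2\xleftarrow{\id}\mathbf 2),\qquad
E=(\mathbf 2\to\mathbf 1\gets\mathbf 1).
\]
The two retractions $\mathbf 3\to\mathbf 2$ are distinct morphisms $\Gamma\to\Delta$. The presheaf underlying $\Delta*E$ is the terminal presheaf $\mathbf 1^\wedge$, so they become equal after composition with $E$.
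\end{proof}

\begin{remark}
For a given choice of events, (C2) cannot be omitted either, even for subcategories of $\cSet$. Delete from $\cSet$ all morphisms from one-element sets to two-element sets. What remains is a subcategory that satisfies (C1). Let $\Delta$ be its track object with zigzag
\[
\emptyset\xrightarrow{+}\{a,v,w\}\xleftarrow{-}\{v,w\}\xrightarrow{+}\{v,w,b\}\xleftarrow{-}\emptyset .
\]
The two cubes of $\Delta$ share the vertices of the square $\{v,w\}$, but each has its own copy of the edges. The track object of the chain $a<v<w<b$ thus has four morphisms to $\Delta$ that all act on states as the identity of $\{a,v,w,b\}$ does.
\end{remark}

\section{Subsumptions}
\label{s:subsumptions}

From now on all cubical structures are Boolean. In this section we translate subsumptions from states to events.

The state space $K(Q)$ is now the lattice of down-sets of $Q$. Its edges and squares are those of $2^Q$ that it contains. Since faces are product sets, Lemma~\ref{l:states}(1) shows that each of them lies in a maximal cube. A subsumption $\varphi\colon Q\to P$ preserves interfaces, so $\varphi(\emptyset)=\emptyset$ and $\varphi(Q)=P$.

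\begin{lemma}
\label{l:affine}
Let $\varphi\colon K(Q)\to2^P$ be a function whose four values on each square sum to zero. Then $\varphi$ extends to a unique affine map $2^Q\to2^P$.
\end{lemma}
\begin{proof}
Let $q\in Q$ and $D_q=\{r\mid r<q\}$, and consider an edge $(D,D\cup\{q\})$ of $K(Q)$. If $D\ne D_q$, choose a maximal element $r$ of $D\setminus D_q$. It is maximal in $D\cup\{q\}$, so $D\setminus\{r\}$ and $D\cup\{q\}$ span a square of $K(Q)$. Removing $r$ from $D$ therefore leaves $\varphi(D)+\varphi(D\cup\{q\})$ unchanged. By induction this sum depends only on $q$; call it $R(q)$. Adding the elements of a down-set $D$ one at a time gives $\varphi(D)=\varphi(\emptyset)+\sum_{q\in D}R(q)$. Any affine extension must have the $R(q)$ as its columns.
\end{proof}

\begin{lemma}
\label{l:antichains}
Let $(B_p)_{p\in P}$ be nonempty antichains of $Q$. The function
\begin{equation}
\label{e:conj}
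D\mapsto\{p\in P\mid B_p\subseteq D\}
\end{equation}
takes each maximal cube of $Q$ into a maximal cube of $P$ if and only if, for all $p<p'$, some element of $B_{p'}$ lies above all elements of $B_p$.
\end{lemma}
\begin{proof}
On the $j$-th maximal cube of $Q$, the coordinate $p$ is identically $1$ exactly when $\max\eta(B_p)<j$. The coordinate $p'$ is identically $0$ exactly when $j<\max\beta(B_{p'})$. One of these holds for each $j$ if and only if $\max\eta(B_p)<\max\beta(B_{p'})$. The claim follows from Lemma~\ref{l:states}(1) and \eqref{e:order}.
\end{proof}

For singletons $B_p=\{\rho(p)\}$, the function \eqref{e:conj} is the inverse image along $\rho\colon P\to Q$, and the condition says that $\rho$ preserves $<$.

\begin{proposition}
\label{p:events}
Let $\varphi\colon Q\to P$ be a subsumption of interval $\cC$-iposets.
\begin{enumerate}
\item If all morphisms of $\cC$ are affine, then $\varphi(D)=\sum_{q\in D}R(q)$ for unique sets $R(q)\subseteq P$.
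\item If they are affine and monotone, then $\varphi(D)=\rho^{-1}(D)$ for a unique function $\rho\colon P\to Q$, and $\rho$ preserves $<$.
\item If they preserve binary intersections, then $\varphi$ has the form \eqref{e:conj} for unique nonempty antichains $B_p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Item (1) follows from Lemma~\ref{l:affine}. In (2), $\varphi$ increases from $\emptyset$ to $P$ along a maximal chain of $K(Q)$. The sets $R(q)$ are thus disjoint and cover $P$, so they are the fibres of a function $\rho$. It preserves $<$ by Lemma~\ref{l:antichains}.

In (3), $\varphi$ is monotone along edges and hence monotone. The set $X=\{D\in K(Q)\mid p\in\varphi(D)\}$ is therefore up-closed; it contains $Q$ but not $\emptyset$. Consider the terminating rewriting system on $X$ that deletes one event at a time. If $D\setminus\{q\}$ and $D\setminus\{q'\}$ are in $X$, then so is $D\setminus\{q,q'\}$, because $\varphi$ preserves intersections on squares. By Newman's lemma $Q$ has a unique normal form. Every minimal element of $X$ is such a normal form, so $X$ has a least element. Its maximal events form the required antichain $B_p$.
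\end{proof}

\begin{corollary}
\label{c:full}
Let $\cV$ be any full subcategory of $\lecSet$. Then $\tro\cV$ is biequivalent to the following bicategory.
\begin{itemize}
\item Its objects are those of $\cV$.
\item Its 1-cells are the interval lec-iposets of \cite[Section~9]{SZ2} in which all $A_i$ and all $A_i\cap A_{i+1}$ are isomorphic to objects of $\cV$. They compose by gluing.
\item Its 2-cells are the bijections that preserve labels and interfaces, reflect $<$, and preserve and reflect the event relation on incomparable pairs.
\end{itemize}
\end{corollary}
\begin{proof}
A zigzag in $\cV$ puts a labelling and an event relation on each $A_i$. These agree on consecutive intersections, hence on all intersections by Lemma~\ref{l:interval}. They combine to a labelling of $P$ and a relation on its incomparable pairs. Every lec-iposet in the statement arises in this way, and the two notions of gluing agree.

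By Proposition~\ref{p:events}(2) a subsumption is the inverse image along some $\rho$. Cofaces take edges to edges, so all fibres of $\rho$ are singletons. The subsumption is thus induced by a bijection $f\colon Q\to P$ that reflects $<$. Conversely, by Lemma~\ref{l:antichains} any such bijection takes the $j$-th maximal cube into a maximal cube, and it does so by a coface with underlying injection $f|_{A_j}$. This coface lies in $\cV$ exactly when $f|_{A_j}$ respects labels and the event relation. Now apply Theorem~\ref{t:main}.
\end{proof}

If $\cV$ is a sieve, the condition on 1-cells says that all antichains lie in $\cV$, and we recover \cite[Theorem~8.5]{SZ2}. The unlabelled parts of that theorem correspond to a one-letter alphabet.

\section{Event-based cube categories}
\label{s:classification}

In Corollary~\ref{c:full} a subsumption is a morphism of $\cSet$ between the whole sets of events. We now find all cube categories with the analogous property.

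\begin{definition}
A \emph{symmetric cube category} $\bA$ has the finite sets as objects and some functions $2^V\to2^U$ as morphisms $V\to U$. It is required to contain $\cSet$, whose d-structure it carries, and to satisfy (C2). It is \emph{event-based} if every subsumption $K(Q)\to K(P)$ in $\IP(\bA)$ extends to exactly one morphism $2^Q\to2^P$ of $\bA$.
\end{definition}

Every coface is a composite of a for- and a backmorphism, so (C2) holds for all cofaces $d$. An interval $\bA$-poset is a finite interval poset with an inessential choice of charts. By (C2), a morphism $Q\to P$ of $\bA$ restricts to a subsumption if it preserves interfaces and takes maximal cubes into maximal cubes. Hence $\bA$ is event-based precisely when restriction identifies these morphisms with the 2-cells of $\tro\bA$.

A pair $a\to b$ of points of $2^U$ is a \emph{step} if the function $2\to2^U$ with values $a$ and $b$ is in $\bA$. A coordinate $u$ \emph{rises} if $(a_u,b_u)=(0,1)$ and \emph{falls} if $(a_u,b_u)=(1,0)$. The \emph{weight} is the number of coordinates that rise or fall. By (C2), whether a pair is a step depends only on the numbers of rising and of falling coordinates.

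In the next three lemmas $\bA$ is event-based.

\begin{lemma}
\label{l:rigid}
\begin{enumerate}
\item Given steps $a_0\to\dots\to a_n$ in $2^U$ and a maximal chain $c_0\subset\dots\subset c_n$ in $2^V$, there is exactly one $f\in\bA(V,U)$ with $f(c_i)=a_i$ for all $i$.
\item Two coordinates of a morphism that agree along a maximal chain are equal. A coordinate that is constant along a maximal chain is constant.
\item A function $g\colon2^V\to2^U$ is in $\bA$ if its restrictions to all edges and squares are.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume $n\ge1$. Order $V$ linearly so that the $c_i$ are its down-sets. Let $Q$ be the linear order $B<V<C$, where $B$ has $|a_0|$ elements and $C$ has $|U\setminus a_n|$ elements. Let $P$ be the discrete poset $U$, and let all interfaces be empty. Prolong the given steps by edges from $\emptyset$ to $a_0$ and from $a_n$ to $U$. This defines a subsumption $\varphi\colon Q\to P$, which has a unique extension $F\in\bA(Q,U)$. The morphism $D\mapsto F(B\cup D)$ has the required values.

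Let $f$ be any morphism with these values, and let $Q'$ arise from $Q$ by making $V$ an antichain. Then $f$ extends $\varphi$ to a subsumption $Q'\to P$. Its extension to $2^Q$ also extends $\varphi$, so it equals $F$. Hence $f(D)=F(B\cup D)$.

For the first claim in (2), compose with the transposition of the two coordinates and use uniqueness in (1). For the second, the steps along the chain lie in a face on which the coordinate is constant. They are steps of that face by (C2), so their unique extension stays in it.

For (3), let $f\in\bA$ agree with $g$ on one maximal chain. If $f$ and $g$ agree on a maximal chain, then by (1) with $n=2$ they agree on each chain obtained from it by exchanging two consecutive directions. All maximal chains are connected by such exchanges, so $f=g$.
\end{proof}

The central point is that every step commutes with a new event.

\begin{lemma}
\label{l:commute}
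If $\varepsilon\colon2\to2^U$ is in $\bA$, then so is $\id\times\varepsilon\colon2^2\to2\times2^U$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{l:rigid}(1) and (2) to faces of cubes, which we denote by words in $0$, $1$ and $*$. Write $\varepsilon=(a\to b)$. Let $f^\varepsilon\colon2^2\to2\times2^U$ be the morphism with values $(0,a)$, $(1,a)$, $(1,b)$ at $00$, $10$, $11$, and put
\[
f^\varepsilon(01)=(\theta,c).
\]
We must show that $\theta=0$ and $c=b$. If $a_u=b_u$, then $c_u=b_u$ by Lemma~\ref{l:rigid}(2).

Let $F\colon2^3\to2\times2\times2^U$ be the morphism with
\[
F(000)=(0,0,a),\quad F(100)=(1,0,a),\quad F(110)=(1,1,a),\quad F(111)=(1,1,b).
\]
Uniqueness on the faces ${*}{*}0$, $1{*}{*}$ and ${*}1{*}$ gives, in this order,
\[
F(010)=(0,1,a),\qquad F(101)=(1,\theta,c),\qquad F(011)=(\theta,1,c).
\]
Exchanging the first two coordinates in both domain and codomain does not change the values of $F$ on the defining chain, so it does not change $F$. Hence $F(001)=(\theta',\theta',c')$ for some $\theta'$ and $c'$. We prove three claims, each for all steps $\varepsilon$.

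\smallskip\noindent
(A)\; \emph{If $\theta=0$ and $u$ rises, then $c_u=1$.}\\
Suppose $c_u=0$. The second coordinate of $F$ and the coordinate $u$ both vanish at $000$, $100$, $101$, and hence at $001$. Both thus take the values $0,0,1$ along $001$, $101$, $111$. At $011$ they take the values $1$ and $0$, which contradicts Lemma~\ref{l:rigid}(2) on the face ${*}{*}1$.

\smallskip\noindent
(B)\; \emph{We have $\theta=0$.}\\
Suppose $\theta=1$. The face $0{*}$ of $f^\varepsilon$ is a step $\varepsilon'=\big((0,a)\to(1,c)\big)$ whose first coordinate rises. The face ${*}0{*}$ of $F$ is $f^{\varepsilon'}$, so $f^{\varepsilon'}(01)=(\theta',(\theta',c'))$. Claim (A) for $\varepsilon'$ excludes $\theta'=0$. If $\theta'=1$, the first two coordinates of $F$ agree along $000$, $001$, $101$ and differ at $100$, which is again a contradiction.

\smallskip
By (C2), claims (A) and (B) have the following consequence.
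\begin{itemize}
\item[($\dagger$)] Let $g$ be a morphism with domain $2^2$. Suppose that in $g(00)\to g(10)$ one coordinate $k$ rises and no other changes, and that $g_k(11)=1$. Then $g_k(01)=0$, and every coordinate that rises in $g(10)\to g(11)$ has value $1$ at $01$.
\end{itemize}

\noindent
(C)\; \emph{If $u$ falls, then $c_u=0$.}\\
Suppose $c_u=1$, and put $a^-=a\setminus\{u\}$. Let $G\colon2^3\to2\times2^U$ be the morphism with
\[
G(000)=(0,a^-),\quad G(100)=(0,a),\quad G(110)=(1,a),\quad G(111)=(1,b).
\]
Its face ${*}{*}0$ is a coface, so $G(010)=(1,a^-)$. Its face $1{*}{*}$ is $f^\varepsilon$, so $G_u(101)=1$. Then ($\dagger$) on the face ${*}0{*}$, with $k=u$, gives $G_u(001)=0$.

On the face ${*}1{*}$ the first coordinate is $1$ along $010$, $110$, $111$, hence also at $011$. The coordinate $u$ vanishes at $010$ and $111$ but not at $110$, so $G_u(011)=1$. Thus ($\dagger$) applies to the face $0{*}{*}$, with $k$ the first coordinate. It gives $G_u(001)=1$, a contradiction.
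\end{proof}

\begin{lemma}
\label{l:allaffine}
The category $\bA$ is closed under cartesian products of functions, and all its morphisms are affine.
\end{lemma}
\begin{proof}
Let $f\in\bA$. Up to cofaces, the restriction of $\id\times f$ to an edge or square is an identity, a restriction of $f$, or a function $\id\times\varepsilon$ as in Lemma~\ref{l:commute}. Hence $\id\times f\in\bA$ by Lemma~\ref{l:rigid}(3). Permutations and composition give all products.

By Lemma~\ref{l:affine} for discrete posets, it remains to show that each morphism $g\colon2^2\to2^U$ is affine. Suppose first that no step of $\bA$ has a falling coordinate. Then the two steps $g(00)\to g(10)\to g(11)$ change disjoint sets of coordinates. Restrict each step to the coordinates it changes, form the product and compose with a coface. The result is an affine morphism that agrees with $g$ on a maximal chain, and hence equals $g$.

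Otherwise let $\varepsilon$ be a step whose first coordinate falls. Then $g_u(y,\neg z)$ is a coordinate of the morphism $(g\times\id)\circ(\id\times\varepsilon)$ for each $u\in U$. A non-affine function $2^2\to2$ takes one of its values at exactly one point. If $g_u$ were not affine, this point would be $01$ or $10$ for one of $g_u(y,z)$ and $g_u(y,\neg z)$. That function would be constant along a maximal chain without being constant, contrary to Lemma~\ref{l:rigid}(2).
\end{proof}

For $N\subseteq\bN$, let $\bL_N$ be the class of affine maps $x\mapsto Rx+a$ between Boolean cubes in which the number of ones in each column of $R$ lies in $N$. Let $\bM_N$ be the class of monotone maps in $\bL_N$. Thus each output of a map in $\bM_N$ is a constant or an input, and the number of times each input is used lies in $N$.

\begin{theorem}
\label{t:classification}
The event-based symmetric cube categories are exactly
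\begin{enumerate}
\item $\bM_N$, where $N=\{0,1\}$, $N=\bN$, or $N=1+H$ for a submonoid $H$ of $(\bN,+)$;
\item $\bL_N$, where $N$ is one of $\{1\}$, $\{0,1\}$, $1+2\bN$ and $\bN$.
\end{enumerate}
\end{theorem}
\begin{proof}
The listed classes contain $\cSet$ and satisfy (C2). A column of a composite is a sum of $k\in N$ columns with weights in $N$, and in case (1) these have disjoint supports. If $N=1+H$ and the weights are $1+h_1,\dots,1+h_k$, the total is $1+(k-1)+\sum h_i\in N$. Closure under composition is immediate in the other cases. By Proposition~\ref{p:events}(1) a subsumption has a unique affine extension. Each column $R(q)$ is the difference along an edge of a maximal cube, so its weight is in $N$. In case (1) the extension is monotone by Proposition~\ref{p:events}(2). All listed categories are therefore event-based.

Conversely, let $\bA$ be event-based, and let $N$ be the set of weights of its steps. Note that $1\in N$. An affine map is determined by its values on a maximal chain. By Lemmas~\ref{l:rigid}(1) and~\ref{l:allaffine}, $\bA$ thus consists of all affine maps that take edges to steps.

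If no step has a falling coordinate, it follows that $\bA=\bM_N$. Suppose instead that $u$ falls in the step $a\to b$. The affine square through $a\setminus\{u\}\to a\to b$ has fourth vertex $b\cup\{u\}$. Hence $b\cup\{u\}\to b$ is a step, and negation is in $\bA$. By closure under products, all translations are in $\bA$. Being a step then depends only on the weight, so $\bA=\bL_N$.

It remains to determine $N$. Let $k,l\in N$ with $k\ge1$. Applying a step of weight $l$ to one changing coordinate of a step of weight $k$ shows that $k+l-1\in N$. If $0\in N$, then $N$ is down-closed; it is either $\{0,1\}$, or it contains $2$ and equals $\bN$. If $0\notin N$, then $N-1$ is a submonoid of $\bN$. When $\bA=\bL_N$, the map $(x,y)\mapsto x+y$ is in $\bA$. Applying it to two changing coordinates shows that $k-2\in N$ whenever $2\le k\in N$. If in this case $0\notin N$, all elements of $N$ are odd. Then $N$ is either $\{1\}$, or it contains $3$ and equals $1+2\bN$.
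\end{proof}

Here $\bM_{\{1\}}=\cSet$, the category $\bM_{\{0,1\}}$ is the symmetric cubical site with degeneracies, and $\bM_\bN$ is the cartesian one. No symmetric cube category that contains a connection or the transverse map $(x,y)\mapsto(x\vee y,x\wedge y)$ is event-based. For these categories the description in~\cite{SZ2} cannot be carried over literally, whereas Theorem~\ref{t:main} applies.

\section{Words}
\label{s:words}

Subsumptions need no longer be injective or surjective, so non-isomorphic iposets might define the same word. We show that this requires diagonals. Call a Boolean cubical structure \emph{diagonal-free} if no morphism has two coordinates that rise along the same edge.

\begin{theorem}
\label{t:words}
Let $\cC$ have a diagonal-free Boolean cubical structure.
\begin{enumerate}
\item If two interval $\cC$-iposets define the same word, their underlying posets are isomorphic by a bijection that preserves the interfaces.
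\item If moreover every morphism maps faces onto faces, then every endo-subsumption is invertible. Words over $\cC$ are then exactly the isomorphism classes of interval $\cC$-iposets.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{t:main} there are subsumptions $\varphi\colon Q\to P$ and $\psi\colon P\to Q$. Along an edge of $K(Q)$, the number $|\varphi(D)|$ grows by at most one. Hence $|P|\le|Q|$, and by symmetry $|P|=|Q|$. Every edge lies on a maximal chain, so along every edge exactly one coordinate of $\varphi$ rises and none falls. Thus $\varphi$ is monotone and preserves cardinality, and so does $\psi$.

The $j$-th maximal cube of $Q$ consists of the sets between $L_j=\{q\mid\eta(q)<j\}$ and $M_j=\{q\mid\beta(q)\le j\}$. Both $|L_j|$ and $|M_j|$ increase strictly with $j$, so none of the integer intervals $[|L_j|,|M_j|]$ contains another. By means of $\varphi$ and $\psi$, each of them is contained in an interval belonging to $P$, and conversely. The two lists of intervals therefore coincide, and $\varphi$ takes $L_j$ and $M_j$ to the corresponding subsets of $P$.

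Consider the family of down-sets of $Q$ that consists of all $L_j$ and $M_j$, the singletons $\{s(v)\}$ of source events, and the complements $Q\setminus\{t(w)\}$ of target events. The map $\varphi$ takes it, member by member, to the corresponding family for $P$. For any members $X_1,\dots,X_r$ we have
\[
|X_1\cap\dots\cap X_r|=|\varphi(X_1\cap\dots\cap X_r)|\le|\varphi(X_1)\cap\dots\cap\varphi(X_r)|,
\]
and $\psi$ gives the opposite inequality. By inclusion and exclusion, corresponding Boolean combinations of the two families have the same size. So there is a bijection $Q\to P$ that matches the families. It preserves the interfaces and the functions $\beta$ and $\eta$, which proves (1).

For (2), let $\varphi$ be an endo-subsumption of $P$. The image of a square is a face that has at most four points and contains sets whose sizes differ by two. It is thus a square, and Lemma~\ref{l:affine} applies. Each $R(q)$ is a singleton and $\varphi(P)=P$, so $\varphi$ is induced by a permutation of $P$. Some power of $\varphi$ is therefore its inverse. In particular, subsumptions in both directions between two iposets are isomorphisms.
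\end{proof}

For monotone maps, the hypothesis in (2) is the preservation of intervals studied in~\cite{KR}. Both hypotheses hold for all sites in Example~\ref{x:examples}(2) without diagonals, with any labelling, because the generators map faces onto faces and do not increase Hamming distance. Item (1) also applies to transverse sets.

\begin{corollary}
\label{c:words}
Let $\bA$ be a symmetric cube category that contains the projections. Words over $\bA$ are exactly the isomorphism classes of finite interval posets with interfaces if and only if $\bA$ does not contain the diagonal $2\to2^2$.
\end{corollary}
\begin{proof}
A step with two rising coordinates projects onto the diagonal. So Theorem~\ref{t:words}(1) applies if the diagonal is absent, and isomorphic posets with interfaces give isomorphic track objects because $\bA$ contains all permutations. If the diagonal is present, it and a projection are subsumptions in both directions between the antichains of size one and two with empty interfaces.
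\end{proof}

\section{Further variants of higher-dimensional automata}
\label{s:variants}

We conclude by describing the track objects of some automata that are not covered by~\cite{SZ2}.

\paragraph{HDA with idle events.}
Let $L$ be the presheaf on $\bM_{\{0,1\}}$ with $L[U]=(\Sigma\sqcup\{\tau\})^U$. An input of a morphism inherits the label of the output to which it is copied, and receives the idle label $\tau$ if it is discarded. Automata over $\cell L$ are symmetric HDA with degeneracies. By Theorem~\ref{t:main}, their track objects are interval posets with interfaces, labelled by $\Sigma\sqcup\{\tau\}$. By Lemma~\ref{l:antichains} and Proposition~\ref{p:events}(2), subsumptions $Q\to P$ are the injections $P\to Q$ that preserve $<$, labels and interfaces, and that miss only idle events. Words are isomorphism classes by Theorem~\ref{t:words}.

\paragraph{HDA with one connection.}
In the site generated by cofaces, projections and $\wedge$ (see~\cite{Isaacson}), each output of a morphism is a constant or a conjunction of inputs, and no input is used twice. Subsumptions $Q\to P$ correspond to the families $(B_p)_{p\in P}$ of pairwise disjoint nonempty antichains that satisfy the condition of Lemma~\ref{l:antichains} and for which \eqref{e:conj} preserves interfaces. A subsumption may thus merge concurrent events into one.

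Indeed, for a disjoint family, \eqref{e:conj} is a morphism of the site. Conversely, Proposition~\ref{p:events}(3) provides the antichains. An event $q\in B_p\cap B_{p'}$ with $p\ne p'$ would be maximal in the down-set $D$ generated by $B_p\cup B_{p'}$. Both $p$ and $p'$ would then rise along the edge from $D\setminus\{q\}$ to $D$, which is impossible.

\paragraph{Cartesian HDA.}
Over $\bM_\bN$ and with empty interfaces, subsumptions $Q\to P$ are all functions $P\to Q$ that preserve $<$. Such a function exists exactly when the height of $P$ is at most that of $Q$, where height is the size of a longest chain. Words from $\emptyset$ to $\emptyset$ therefore form the monoid $(\bN,+)$. They record only the running time of an execution in which every event takes one unit of time.

\paragraph{HDA that never pause.}
The nonempty lec-sets form a full subcategory of $\lecSet$ that is not a sieve. By Corollary~\ref{c:full}, its track objects are the interval lec-iposets with nonempty interfaces in which consecutive maximal antichains intersect. By Lemma~\ref{l:interval}, the last condition says that the incomparability graph is connected.

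\end{document}
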